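\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb A}
\newcommand{\BC}{\mathbb C}
\newcommand{\BD}{\mathbb D}
\newcommand{\BN}{\mathbb N}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\CI}{\mathcal I}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CP}{\mathcal P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\hk}{\widehat k}
\newcommand{\iso}{\stackrel{\sim}{\longrightarrow}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
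\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\MS}{SS}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Cones, roots and vanishing cycles of factorizable sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short topological proofs of the two results behind the
Finkelberg--Schechtman Coxeter structure on factorizable sheaves. The theorem
on iterated microlocalization, with its pentagon relation, follows from the
polarity of convex cones. The smoothness theorem follows from the product
formula for Kostant's partition function, and holds for every value of the
quantum parameter.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Modules over the small quantum group of a semisimple Lie algebra $\fg$, with
parameter $\zeta$, were realized in~\cite{bfs} as factorizable sheaves on the
configuration spaces of a line. The weight spaces are the vanishing cycles of
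a linear function. M.~Finkelberg and V.~Schechtman~\cite{fs} let this function
vary in the Cartan subalgebra $\fh$, and so obtained a Coxeter structure on
the category of factorizable sheaves. Their construction rests on two results.

The first compares a specialized microlocalization with an iterated
one~\cite[Theorems~5.9 and~6.4]{fs}. Its proof passes to $D$-modules, compares
Kashiwara--Malgrange filtrations across the Fourier transform, and needs a
separate commutation lemma for specializations. For arrangements with real
equations a topological proof was found by M.~Finkelberg, M.~Kapranov and
V.~Schechtman~\cite[Theorems~3.17 and~5.6]{fks}. It goes through a cellular
description of specialization, the bispecialization functor, and an argument
of P.~Schapira.

The second says that the vanishing cycles are smooth away from the root
hyperplanes~\cite[Theorem~5.5]{fs}. It is proved for $\zeta$ near $1$, by
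identifying a Fourier transform with the Casimir connection with the help
of~\cite{fmtv} and~\cite{kv}. For general $\zeta$ it
is~\cite[Conjecture~5.6]{fs}.

We reprove both results, the second for all $\zeta$. We use no $D$-modules, no
bispecialization and no differential equations.

\subsection{}
For a subspace $Y$ of a vector space $V$, let $\Sp_Y$ and $\mu_Y$ be the
specialization and the microlocalization along $Y$~\cite[Chapter~IV]{ks}. They
produce complexes on $Y\times V/Y$ and on $Y\times Y^\perp$ respectively, where
$Y^\perp=(V/Y)^*$. We omit throughout the shifts that make pullbacks and
Fourier transforms preserve perversity; they agree on the two sides of each
isomorphism.

\begin{ThmA}
Let $Y\subset X\subset V$ be finite dimensional complex vector spaces, and let
$\CM$ be a bounded complex on $V$, constructible with respect to a central
hyperplane arrangement. There is a canonical isomorphism, functorial in $\CM$,
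$$
\psi\colon\Sp_{Y\times X^\perp}\mu_Y\CM\iso\mu_{Y\times X^\perp}\mu_X\CM
$$
on $Y\times(X/Y)^*\times(V/X)^*$. For a flag of three subspaces these
isomorphisms obey the pentagon relation (written out in~\ref{pentagon}).
\end{ThmA}

The proof forgets the complex structure. Then $\CM$ becomes a complex of
constant sheaves on convex polyhedral cones. On one cone the two sides visibly
agree, and there is only one consistent way to identify them on all cones.
This uniqueness gives the pentagon.

Now let $\{\alpha_i\}_{i\in I}$ be the simple roots. For
$\beta=\sum b_i\alpha_i\in\BN[I]$ let
$\BA^\beta=\prod_i\operatorname{Sym}^{b_i}\BC$. A point of $\BA^\beta$ is a
configuration $(t_{i,r})$ with $b_i$ points of colour $i$. Fix $J\subset I$.
Let $H\subset\fh$ consist of the $z$ such that the roots vanishing at $z$ are
exactly those in the span of $J$. Let $\BA^\beta_J\subset\BA^\beta$ be the locus
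where all points with colours outside $J$ sit at $0$. Let
$p\colon H\times\BA^\beta\to\BA^\beta$ be the projection, and put
$f(z,t)=\sum_{i,r}\alpha_i(z)t_{i,r}$. In the notation of~\cite{fs} we have
$I=D'$, $J=D''$, $H=\fh^{\mathrm{reg}}_{D'/D''}$.

\begin{ThmB}
Let $\zeta\in\BC^*$ be arbitrary, and let $(\CM^\beta)$ be a factorizable
sheaf. The vanishing cycles $\Phi_f(p^*\CM^\beta)$ are supported on
$H\times\BA^\beta_J$ and are smooth along $H$, that is, locally pulled back
from $\BA^\beta_J$.
\end{ThmB}

Here the point is that a collision of points can contribute to the
characteristic cycle only if their total colour is a multiple of a root. We
see this by counting the critical points of a quadratic function in two ways.

\subsection{}
Section~\ref{example} shows both mechanisms in small cases.
Section~\ref{topology} proves Theorem~B, and restates Theorem~A in terms of
vanishing cycles. Section~\ref{iterated} proves Theorem~A for flags of any
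length; it does not depend on Section~\ref{topology}.
Section~\ref{discussion} comments on the hypotheses and on what is left open.

\subsection{Acknowledgments of earlier work}
It is well known that polyhedral sheaves are generated by constant sheaves on
polyhedra, see~\cite[Section~4]{fltz} and~\cite{pl}. The method of controlling
a dg functor by a poset of such generators is that
of~\cite[Section~3]{fltz}. The deformation of $\{\re\sum t^2\ge0\}$ to the real
locus appears in the work of Kapranov and
Schechtman~\cite[Section~1.3]{ksch}. Factoring a generating series over rays
is familiar from Harder--Narasimhan theory~\cite{re}. The comparison of
characteristic cycles by reduction of a lattice is used
by Vilonen and Williamson~\cite{vw}.

\section{Two examples}\label{example}

\subsection{Cones}
Let $V=\BR^2$, with dual coordinates $\xi,\eta$. Let $Y=0$, let $X$ be the
first axis, and let $\CM$ be the constant sheaf on the closed ray through
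$(1,1)$. Then $\mu_Y\CM$ is the constant sheaf on $\{\xi+\eta>0\}$.
Specialization along $X^\perp=\{\xi=0\}$ tilts this halfplane to $\{\eta>0\}$.
In the other order, $\Sp_X$ tilts the ray to the vertical position, and the two
partial Fourier transforms turn the vertical ray into the same halfplane
$\{\eta>0\}$.

\subsection{Roots}
Take type $A_2$ and $\beta=2\alpha_1+\alpha_2$. A collision of all three points
could make the vanishing cycles singular along $\beta(z)=0$, which is not a
root hyperplane. Below we measure a collision of total colour $\gamma$ by an
integer $m(\gamma)\ge0$. We show that the Kostant partition function $K(\beta)$
is the sum of the products $\prod m(\gamma_s)$ over the decompositions of
$\beta$ into pairwise nonproportional parts. This gives
$m(\alpha_1)=m(\alpha_2)=m(2\alpha_1)=m(\alpha_1+\alpha_2)=1$, and then
$$
2=K(\beta)=m(2\alpha_1)m(\alpha_2)+m(\alpha_1)m(\alpha_1+\alpha_2)+m(\beta)
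$$
forces $m(\beta)=0$.

\section{Topology of configurations}\label{topology}

\subsection{Notations}\label{notations}
We write $\MS$ for the microsupport, and identify holomorphic covectors with
their real parts. The vanishing cycles are taken in the form
$\Phi_f\CN=(R\Gamma_{\{\re f\ge0\}}\CN)|_{f=0}$.

The characteristic cycle $\CC$ of a constructible complex depends only on the
Euler characteristics of the stalks. It is additive in triangles and
multiplicative in external products. For a perverse sheaf $\CP$ it is an
effective Lagrangian cycle with support $\MS(\CP)$; see~\cite{ks,ms}. We need
the index formula of Dubson, Ginsburg, L\^e and
Sabbah~\cite[Theorem~3.56]{ms}: if $F$ is holomorphic, $F(x)=0$, and the graph
of $dF$ meets $\MS(\CP)$ at most over $x$, then the intersection number of this
graph with $\CC(\CP)$ equals $\chi((\Phi_F\CP)_x)$.

\subsection{A review of~\cite{bfs}}\label{review}
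The configurations of distinct points in $\BA^\beta$ carry a rank one local
system $\CJ^\beta$. Its monodromy is $\zeta^{-2\alpha_i\cdot\alpha_j}$ for a full
turn of two points of different colours $i,j$, and
$-\zeta^{-\alpha_i\cdot\alpha_i}$ for a half turn of two points of colour $i$.
Let $\CI^\beta$ be its intermediate extension, a translation invariant perverse
sheaf on $\BA^\beta$. We use only the following two facts.

(a) \emph{Factorization.} Write a configuration as $D=\sum_s\gamma_s\cdot x_s$,
with distinct $x_s\in\BC$ and $\gamma_s\in\BN[I]$. Near $D$, the space
$\BA^\beta$ is the product of neighbourhoods of the points
$\gamma_s\cdot x_s\in\BA^{\gamma_s}$, and $\CI^\beta$ is the external product of
the $\CI^{\gamma_s}$. A factorizable sheaf is a collection of perverse sheaves
$\CM^\beta$ on the spaces $\BA^\beta$. By definition, near
$D=\gamma_0\cdot0+\sum_{s=1}^l\gamma_s\cdot x_s$, with $x_s\ne0$ distinct, it
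satisfies
\begin{equation}\label{fact}
\CM^\beta\simeq\CM^{\gamma_0}\boxtimes\CI^{\gamma_1}\boxtimes\dots\boxtimes
\CI^{\gamma_l}.
\end{equation}

(b) \emph{Dimension.} Let $\BA^\beta_\BR$ be the set of configurations contained
in $\BR$, and let $\zeta$ be transcendental. Then
$R\Gamma_{\BA^\beta_\BR}(\BA^\beta,\CI^\beta)$ lives in degree $0$, and has the
dimension of the weight $-\beta$ part of $U^-_\zeta(\fg)$. This is proved
in~\cite[Parts~I and~II]{bfs}; another proof is in~\cite[Section~3.3]{ksch}.
By the PBW theorem~\cite{lu} this dimension is $K(\beta)$, where
\begin{equation}\label{kostant}
\sum_\beta K(\beta)e^\beta=\prod_{\alpha>0}(1-e^\alpha)^{-1}.
\end{equation}

Let $\partial_s\in T_D\BA^\beta$ be the velocity of $D$ when $x_s$ moves with
unit velocity. By (a) and translation invariance, every covector of
$\MS(\CI^\beta)$ at $D$ kills all the $\partial_s$. Likewise every covector of
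$\MS(\CM^\beta)$ at $D$ kills $\partial_1,\dots,\partial_l$.

\begin{Prop}\label{roots}
Let $\zeta\in\BC^*$ and $0\ne\gamma\in\BN[I]$, and let
$\Delta=\{\gamma\cdot x: x\in\BC\}\subset\BA^\gamma$. If the conormal bundle
$T^*_\Delta\BA^\gamma$ lies in $\MS(\CI^\gamma)$, then $\gamma$ is a multiple of
a root.
\end{Prop}

\begin{proof}
Suppose first that $\zeta$ is transcendental. For $z\in\fh$ consider the function
$$
F_z(t)=\sum_{i,r}\bigl(t_{i,r}-\alpha_i(z)\bigr)^2
$$
on $\BA^\beta$, and let $\Gamma_z$ be the graph of $dF_z$. If $\Gamma_z$ meets
$\MS(\CI^\beta)$ over $D=\sum\gamma_s\cdot x_s$, then $dF_z(\partial_s)=0$ for
all $s$. In other words,
\begin{equation}\label{bary}
x_s=\gamma_s(z)/|\gamma_s|,
\end{equation}
where $|\gamma_s|$ is the height. So the intersection is finite, and it stays
in a compact set when $z$ does. The total intersection number
$\Gamma_z\cdot\CC(\CI^\beta)$ is therefore independent of $z$. We compute it
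twice.

For $z=0$ the intersection lies over the origin. By the index formula and
invariance under dilations, the number is the Euler characteristic of
$R\Gamma_{\{\re F_0\ge0\}}(\BA^\beta,\CI^\beta)$. Let $a\in\BR_{>0}$ act on
configurations by $t\mapsto a\re t+\sqrt{-1}\,\im t$. This preserves the
pattern of collisions, so $\CI^\beta$ is constant along the orbits. Every orbit
outside $\BA^\beta_\BR$ meets the open set
$\{\re F_0<0\}=\{\sum(\re t_{i,r})^2<\sum(\im t_{i,r})^2\}$ in a nonempty
contractible set. By~\cite[Corollary~3.7.3]{ks}, $\CI^\beta$ has the same
cohomology on this open set as on $\BA^\beta\setminus\BA^\beta_\BR$. So the
number is $K(\beta)$, by~\ref{review}(b).

Now let the $\alpha_i(z)$ be linearly independent over $\BQ$. Two nonzero
elements $\gamma\in\BN[I]$ then have the same value of $\gamma(z)/|\gamma|$ if
and only if they lie on the same ray. Hence the solutions of~\eqref{bary}
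correspond to the decompositions of $\beta$ into pairwise nonproportional
parts. Let $m(\gamma)$ be the local intersection number of $\Gamma_z$ and
$\CC(\CI^\gamma)$ over the point $\gamma\cdot(\gamma(z)/|\gamma|)$ of
$\BA^\gamma$. Near a solution $D$, both $\Gamma_z$ and $\CC(\CI^\beta)$ are
products, so $D$ contributes $\prod_sm(\gamma_s)$.

Comparing the two counts for all $\beta$, we get
$$
\prod_{\text{rays }\rho}\Bigl(1+\sum_{0\ne\gamma\in\rho}m(\gamma)e^\gamma\Bigr)
=\prod_{\alpha>0}(1-e^\alpha)^{-1}.
$$
Take logarithms. The logarithm of each factor involves only exponents from one
ray, so the identity holds ray by ray. Thus $m(\gamma)=0$ unless the ray of
$\gamma$ contains a root. On the other hand, $dF_z$ is conormal to $\Delta$ at
$\gamma\cdot(\gamma(z)/|\gamma|)$. If
$T^*_\Delta\BA^\gamma\subset\MS(\CI^\gamma)$, then $m(\gamma)$ is the
multiplicity of an isolated intersection point of two effective complex
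cycles, so it is positive. This settles the transcendental case.

For arbitrary $\zeta$ it is enough to show
$\CC(\CI^\gamma_\zeta)\le\CC(\CI^\gamma_{\zeta'})$ for some transcendental
$\zeta'$. Let $O$ be the local ring of $\BC[v]$ at $v=\zeta$. Define
$\CJ^\gamma_v$ over $O$ by writing $v$ for $\zeta$ in the monodromies. Let $j$
be the inclusion of its domain in $\BA^\gamma$, and let
$\CP=j_{!*}\CJ^\gamma_v[|\gamma|]$. The functor ${}^pH^0j_*$ is left exact, so
$v-\zeta$ is injective on $\CP\subset{}^pH^0j_*\CJ^\gamma_v[|\gamma|]$. Hence
its cone $\CP\otimes^L_O\BC$ is perverse. It extends
$\CJ^\gamma_\zeta[|\gamma|]$, so it has $\CI^\gamma_\zeta$ as a composition
factor. Its stalks have the same Euler characteristics as those of
$\CP\otimes_O\BC(v)$, which is the intermediate extension over $\BC(v)$.
Extension of scalars along a field embedding $\BC(v)\hookrightarrow\BC$ turns
the latter into $\CI^\gamma_{\zeta'}$ with $\zeta'$ transcendental. The
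inequality follows.
\end{proof}

\subsection{Proof of Theorem B}
The configurations $\gamma_0\cdot0+\sum_{s=1}^l\gamma_s\cdot x_s$, with
$\gamma_0$ and $\gamma_1,\dots,\gamma_l\ne0$ fixed and $x_s\neq0$ distinct, form
a smooth connected stratum $S$. Its tangent spaces are spanned by
$\partial_1,\dots,\partial_l$. Call $S$ a \emph{root stratum} if
$\gamma_1,\dots,\gamma_l$ are multiples of roots.

By~\ref{review}, $\MS(\CM^\beta)$ lies in the union of the conormal bundles of
the strata. Being Lagrangian, it is the union of the closures of some of them.
If $T^*_S\BA^\beta$ occurs, then~\eqref{fact} gives
$T^*_\Delta\BA^{\gamma_s}\subset\MS(\CI^{\gamma_s})$ for all $s\ge1$. So by
Proposition~\ref{roots} only root strata occur. By the definition of $H$, a
root stratum satisfies
\begin{equation}\label{dich}
\text{either } S\subset\BA^\beta_J,\quad
\text{or some }\gamma_s\ (s\ge1)\text{ vanishes nowhere on }H.
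\end{equation}

We may assume $\beta\notin\BN[J]$, since otherwise $f=0$ and the theorem is
trivial. Then $f$ is a submersion. Write $df=d'f+d''f$ for its components along
$H$ and along $\BA^\beta$. Note that $d'f=0$ on $H\times\BA^\beta_J$.

Consider sequences $(z_n,D_n)\to(z,D)$ in $H\times\BA^\beta$ with $D_n$ in a
fixed root stratum $S$, covectors $\xi_n\in T^*_S\BA^\beta$ at $D_n$, and
numbers $c_n\in\BC$. Put $\eta_n=\xi_n+c_n\,d''f(z_n,D_n)$. Then
\begin{equation}\label{key}
c_n\gamma_s(z_n)=\eta_n(\partial_s)\qquad(s\ge1).
\end{equation}
The vectors $\partial_s$ at $D_n$ remain bounded, since they depend
polynomially on $x_1,\dots,x_l$.

Let $(z,D)$ lie in the support of $\Phi=\Phi_f(p^*\CM^\beta)$. By the definition
of the microsupport, $d''f(z,D)\in\MS(\CM^\beta)$. So there are sequences as
above with $z_n=z$, $c_n=-1$ and $\eta_n\to0$. By~\eqref{key}, $\gamma_s(z)=0$
for all $s\ge1$. By~\eqref{dich}, $D\in\overline S\subset\BA^\beta_J$. This
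proves the assertion on the support.

The complex $\Phi$ is obtained from $p^*\CM^\beta$ by an inner Hom from the
constant sheaf on $\{\re f\ge0\}$, followed by a tensor product with the
constant sheaf on $\{f=0\}$. Both constant sheaves have microsupport in
$\BC\,df$. Hence~\cite[Corollary~6.4.5]{ks} gives
$$
\MS(\Phi)\subset\overline{\MS(p^*\CM^\beta)+\BC\,df}.
$$
So a covector of $\MS(\Phi)$ at $(z,D)$ is a limit of covectors
$(c_n\,d'f(z_n,D_n),\eta_n)$ as above. If $S\subset\BA^\beta_J$, their first
components vanish. Otherwise $c_n$ is bounded, by~\eqref{dich}
and~\eqref{key}, while $d'f(z_n,D_n)\to d'f(z,D)=0$. In both cases the limit
has zero component along $H$. By~\cite[Proposition~5.4.5]{ks} this means that
$\Phi$ is locally pulled back from $\BA^\beta$. \qed

\subsection{Iterated vanishing cycles}\label{itervan}
Let $W\times V\to\BC$ be a bilinear pairing, and let $Y=W^\perp\subset V$. Let
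$\Phi_W\CM$ denote the vanishing cycles of the pullback of $\CM$ to
$W\times V$, with respect to the pairing. They are supported on $W\times Y$,
since elsewhere the pairing is submersive along $W$. As in~\cite{fs}, we use the
standard identification of $\Phi_W\CM$ with the pullback of $\mu_Y\CM$ along
$W\twoheadrightarrow Y^\perp$.

Let us recall why it holds. By smooth base change we may take $W=Y^\perp$. For
a conic complex on the bundle $Y\times V/Y\to Y$, the functor $\Phi_W$ is the
Fourier--Sato transform, by~\cite[3.7.5 and~3.7.8]{ks}. The set
$P=\{\re\langle w,v\rangle\ge0\}$ is conic along $W\times Y$, so specialization
gives a map $\Phi_W\CM\to\Phi_W\Sp_Y\CM=\mu_Y\CM$. For $\Omega\subset W$ open and
convex and $B\subset V$ open, the set $(\Omega\times B)\setminus P$ projects
with convex fibres onto $B\setminus\Omega^\circ$, where $\Omega^\circ$ is the
polar cone. So the stalk of $H^q\Phi_W\CM$ at $(w,y)$ is the limit of
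$H^q_{\Omega^\circ}(B,\CM)$ over $\Omega\ni w$ and $B\ni y$. On stalks our map is
therefore the isomorphism of~\cite[Theorem~4.3.2]{ks}.

\begin{Thm}\label{vanishing}
Let $U\subset W$ be a subspace, and let $\CM$ be as in Theorem~A. Then
$\Sp_{U\times W^\perp}\Phi_W\CM\simeq\Phi_{W/U}\Phi_U\CM$ canonically, as
complexes on $U\times W/U\times W^\perp$.
\end{Thm}

\begin{proof}
Take $Y=W^\perp$ and $X=U^\perp$ in Theorem~A. Pull $\psi$ back along the
surjections $U\to X^\perp$ and $W/U\to(X/Y)^*$, and apply~\ref{itervan} and
smooth base change.
\end{proof}

\section{Iterated microlocalization and convex cones}\label{iterated}

\subsection{Polyhedral complexes}\label{poly}
In this section vector spaces are real and finite dimensional, and the
coefficients form any field $k$. Derived categories of sheaves and the standard
operations are taken with their dg enhancements~\cite{sc}. Functors and their
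morphisms are understood in the enhanced sense, and uniqueness means uniqueness
up to homotopy. An isomorphism or a commutative diagram in this sense yields
one for the ordinary derived categories.

A \emph{cone} is a closed convex polyhedral cone with vertex $0$. We write
$k_C$ for the constant sheaf on a cone $C$, and $r\colon k_B\to k_C$ for the
restriction when $C\subset B$. Let $\Sigma$ be the set of closed faces of a
central hyperplane arrangement in $V$; we always assume $\{0\}\in\Sigma$. Let
$D_\Sigma$ be the category of bounded complexes whose cohomology is constant of
finite rank on each open face. Let $\Pol(V)$ be the directed union of all the
$D_\Sigma$.

The complex $\CM$ of Theorem~A lies in $\Pol(V)$. Indeed, replace each complex
hyperplane $\{h=0\}$ by the real hyperplanes $\{\re h=0\}$ and $\{\im h=0\}$.
Each open face is then a convex subset of one complex stratum.

Fix a flag $0=V_0\subset V_1\subset\dots\subset V_n\subset V_{n+1}=V$. To a
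subflag $V_{j_1}\subset\dots\subset V_{j_m}$ attach the space
$$
V_{j_1}\times(V_{j_2}/V_{j_1})^*\times\dots\times(V/V_{j_m})^*;
$$
the empty subflag gives $V$. To the insertion of a new term $V_j$ between two
neighbours $V_a\subset V_b$ attach the following operation. It affects one
factor, and the other factors are parameters.
\begin{itemize}
\item If $a=0$, microlocalize along $V_j\subset V_b$. Call this $\mu_j$.
\item If $a>0$, specialize along $(V_b/V_j)^*\subset(V_b/V_a)^*$. Call this
$\Sp_j$.
\end{itemize}
Inserting $V_1,\dots,V_n$ in some order $\tau$, we obtain a functor $\mu^\tau$
from $\Pol(V)$ to complexes on $V_1\times E$, where
$E=\prod_{i=1}^n(V_{i+1}/V_i)^*$. If $\CM$ is supported on $V_1$, each step at
most adds a constant factor, so $\mu^\tau\CM=\CM\boxtimes k_E$ canonically. This
applies in particular to the skyscraper $k_0$.

\begin{Thm}\label{flags}
For any two orders $\tau,\tau'$ there is a unique isomorphism
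$\mu^\tau\iso\mu^{\tau'}$ of functors on $\Pol(V)$ whose value at $k_0$ is the
identity of $k_0\boxtimes k_E$.
\end{Thm}

For $n=2$ this is the isomorphism $\psi\colon\Sp_2\mu_1\iso\mu_1\mu_2$ of
Theorem~A. We need two lemmas. Call a functor $T$ from $\Pol(V)$ to a derived
category of sheaves \emph{rigid} if
\begin{itemize}
\item[(i)] $\Ext^{<0}(Tk_B,Tk_C)=0$ for all cones $B,C$;
\item[(ii)] for $C\subset B$, the space $\Hom(Tk_B,Tk_C)$ is a line spanned by
$T(r)$.
\end{itemize}

\begin{Lem}\label{rigid}
Let $T,T'$ be rigid, and suppose that $Tk_C$ and $T'k_C$ are isomorphic for each
cone $C$. Then any isomorphism $\theta_0\colon Tk_0\iso T'k_0$ extends uniquely
to an isomorphism $T\iso T'$.
\end{Lem}

\begin{proof}
Fix $\Sigma$. For $C\in\Sigma$ let $j$ be the inclusion of its relative interior
in $V$. The sheaves $j_!k$ generate the triangulated category $D_\Sigma$. By the
sequence $0\to j_!k\to k_C\to k_{\partial C}\to0$ and induction on dimension, so
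do the $k_C$. By convexity $k_C=Rj_*k$. So for $B,C\in\Sigma$, adjunction shows
that $\RHom(k_B,k_C)$ is $k\cdot r$ if $C\subset B$, and is zero otherwise.

Thus $D_\Sigma$ is the triangulated hull of the $k$-linearized poset
$\Sigma^{\mathrm{op}}$. By the universal property of the hull
(see~\cite[Theorem~7.2]{to}), morphisms $T\to T'$ on $D_\Sigma$ are the same as
morphisms between the diagrams $(Tk_C)_{C\in\Sigma}$ and $(T'k_C)_{C\in\Sigma}$.
By (i) there are no higher homotopies between the objects involved. Hence these
morphisms form a discrete space: the set of families
$\theta_C\colon Tk_C\to T'k_C$ that commute with the restrictions.

For $C\subset B$, condition (ii) shows that composition with $T'(r)$ is a
bijection of lines
$$
\Hom(Tk_B,T'k_C)\iso\Hom(Tk_B,T'k_0).
$$
Taking $B=C$, we find a unique $\theta_C$ with $T'(r)\theta_C=\theta_0T(r)$. It
is a nonzero element of a line containing an isomorphism, so it is an
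isomorphism. For general $B$, the two maps $\theta_CT(r)$ and $T'(r)\theta_B$
have the same image under this bijection, so they are equal. Thus $\theta_0$
extends uniquely over each $D_\Sigma$, and hence over their directed union.
\end{proof}

We write $\hk_C$ for the Fourier--Sato transform of $k_C$, a complex on $V^*$.

\begin{Lem}\label{cones}
Let $Y\subset V$ be a subspace and $C\subset V$ a cone. Put $C'=C\cap Y$, and let
$C''$ be the image of $C$ in $V/Y$. Then
\begin{itemize}
\item[(a)] $\Sp_Yk_C=k_{C'}\boxtimes k_{C''}$ on $Y\times V/Y$;
\item[(b)] $\mu_Yk_C\simeq k_{C'}\boxtimes\hk_{C''}$ on $Y\times(V/Y)^*$;
\item[(c)] $\Sp_{Y^\perp}\hk_C\simeq\hk_{C'}\boxtimes\hk_{C''}$ on
$Y^*\times(V/Y)^*$.
\end{itemize}
In each case, the map of left sides induced by an inclusion of cones is a nonzero
multiple of the induced map of right sides. Moreover, these three operations
commute with external multiplication by a polyhedral complex on a space of
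parameters.
\end{Lem}

\begin{proof}
(a) Choose a complement $Z$ to $Y$, and let
$Q=\{(y,z,t): t>0,\ y+tz\in C\}\subset Y\times Z\times\BR$. By definition, the
stalk of $\Sp_Yk_C$ at $(y,z)$ is the limit of the cohomology of the sets
$Q\cap(U\times U'\times(0,\varepsilon))$, where $U\ni y$ and $U'\ni z$ are small
balls. In the coordinates $(y,tz,t)$ such a set is convex, so it is empty or
contractible. Hence the map $k_{Y\times Z}=\Sp_Yk_V\to\Sp_Yk_C$ identifies
$\Sp_Yk_C$ with the constant sheaf on $\overline Q\cap\{t=0\}$. In particular
restrictions go to restrictions.

The set $\overline Q\cap\{t=0\}$ lies in $C'\times C''$, because $C$ and $C''$
are closed. Conversely, let $y\in C'$ and $y_1+z\in C$ with $y_1\in Y$. Then
$(y+ty_1,z,t)$ lies in $Q$ and tends to $(y,z,0)$.

(b) Apply the Fourier--Sato transform to the second factor in (a).

(c) Let $C^\circ=\{\xi\in V^*:\xi|_C\ge0\}$, and let $\BD$ be Verdier duality.
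If $C$ contains no line, $\hk_C$ is the constant sheaf on the interior of
$C^\circ$~\cite[Lemma~3.7.10]{ks}. A general cone is the product of such a cone
and a linear space $L$, and then $\hk_C$ is the constant sheaf on the relative
interior of $C^\circ$, placed in degree $\dim L$. In other words,
$$
\hk_C\simeq\BD k_{C^\circ}[-\dim V].
$$
Specialization commutes with $\BD$ on constructible
complexes~\cite[Proposition~8.4.13]{ks}. We have
$C^\circ\cap Y^\perp=(C'')^\circ$ by definition, and the image of $C^\circ$ in
$Y^*$ is $(C')^\circ$ by the Farkas lemma. So (c) is the Verdier dual of (a) for
$C^\circ$ and $Y^\perp$. The Fourier--Sato transform is an equivalence on conic
complexes~\cite[Theorem~3.7.9]{ks}. So for $C\subset B$ it takes $r$ to a
nonzero multiple of the dual of $r\colon k_{C^\circ}\to k_{B^\circ}$, and the
assertion on maps also follows from (a).

Finally, let $\CN\in\Pol(A)$. The natural map
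$\Sp_Y\CM\boxtimes\CN\to\Sp_{Y\times A}(\CM\boxtimes\CN)$ is an isomorphism on
pairs of cones, by (a). Cones generate, so it is an isomorphism for all
polyhedral $\CM$ and $\CN$. For the Fourier--Sato transform the corresponding
statement is the projection formula.
\end{proof}

\subsection{Proof of Theorem~\ref{flags}}
For a cone $C\subset V$ and $a<b$, let $C_{a,b}$ be the image of $C\cap V_b$ in
$V_b/V_a$. For $a<j<b$, the intersection of $C_{a,b}$ with $V_j/V_a$ is
$C_{a,j}$, and its image in $V_b/V_j$ is $C_{j,b}$. Applying Lemma~\ref{cones}
at each insertion, we find for every order $\tau$ that
\begin{equation}\label{answer}
\mu^\tau k_C\simeq k_{C_{0,1}}\boxtimes\hk_{C_{1,2}}\boxtimes\dots\boxtimes
\hk_{C_{n,n+1}}.
\end{equation}
The Fourier--Sato transform is an equivalence, so the K\"unneth formula gives
$$
\RHom(\mu^\tau k_B,\mu^\tau k_C)\simeq
\bigotimes_{i=0}^n\RHom(k_{B_{i,i+1}},k_{C_{i,i+1}}).
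$$
The right side has no negative cohomology. For $C\subset B$ it equals $k$, and
by Lemma~\ref{cones} the element $\mu^\tau(r)$ is a nonzero multiple of
$r\otimes\dots\otimes r$. So all the $\mu^\tau$ are rigid, and
by~\eqref{answer} Lemma~\ref{rigid} applies. \qed

\subsection{The pentagon}\label{pentagon}
The relation involves one more isomorphism. For $V_1\subset V_2\subset V$, one
may specialize along the two subspaces in either order. By
Lemma~\ref{cones}(a), both compositions send $k_C$ to the constant sheaf on
$C_{0,1}\times C_{1,2}\times C_{2,3}$, and restrictions to restrictions.
Lemma~\ref{rigid} gives a unique isomorphism $\phi$ between them that is the
identity on $k_0$. It is then the identity on every $k_C$. This reproves the
commutation of specializations in~\cite[Lemma~6.2]{fs}.

Now let $n=3$. The pentagon relation says that the following two compositions
are equal:
\begin{gather*}
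\Sp_3\Sp_2\mu_1\xrightarrow{\ \psi\ }\Sp_3\mu_1\mu_2=\mu_1\Sp_3\mu_2
\xrightarrow{\ \psi\ }\mu_1\mu_2\mu_3,\\
\Sp_3\Sp_2\mu_1\xrightarrow{\ \phi\ }\Sp_2\Sp_3\mu_1
\xrightarrow{\ \psi\ }\Sp_2\mu_1\mu_3\xrightarrow{\ \psi\ }\mu_1\mu_2\mu_3.
\end{gather*}
The identification in the first line is the evident one. Namely, $\mu_2$ takes
values in the subcategory generated by external products on
$V_2\times V_2^\perp$, and $\mu_1$ and $\Sp_3$ act on different factors.

By the uniqueness in Theorem~\ref{flags}, it suffices to check that every arrow
is the identity on $k_0$. The arrow $\phi$ is evaluated on
$\mu_1k_0=k_{0\times V_1^\perp}$, where it is the identity. Three of the arrows
$\psi$ are evaluated on $k_0$ itself. The last arrow of the second line is
evaluated on $\mu_3k_0=k_L$, where $L=0\times V_3^\perp$. This subspace lies in
the smaller term of the relevant flag
$V_1\times V_3^\perp\subset V_2\times V_3^\perp$. So $\psi$ is a scalar on the
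external product of $k_L$ with a constant sheaf, and functoriality for
$k_L\to k_0$ shows that the scalar is $1$. This completes the proof of
Theorem~A. \qed

\section{Discussion}\label{discussion}

\subsection{The hypotheses}
Theorem~A does not require $\CM$ to be perverse, the hyperplanes to have real
equations, or $X$ and $Y$ to be flats. Some linearity is necessary, however.
Let $V=\BC^2$, $Y=0$, $X=\{y=0\}$, and let $\CM$ be the constant sheaf on the
parabola $y=x^2$. Then $\Sp_Y\CM$ is the constant sheaf on $X$, so the source
of $\psi$ is supported on the line $0\times X^\perp\subset X^*\times X^\perp$.
But $\Sp_X\CM$ is nonzero and supported on $\{x=0\}$, so the target is nonzero
and constant along $X^*$.

\subsection{The Coxeter structure}
The restriction on $\zeta$ enters the construction of~\cite[Section~5]{fs} only
through the smoothness theorem, so Theorem~B removes it. To apply
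Theorem~\ref{vanishing} to a factorizable sheaf, let
$\pi\colon\BC^{|\beta|}\to\BA^\beta$ be the quotient by the product of symmetric
groups. Then $\pi^*\CM^\beta$ is constructible for a hyperplane arrangement, and
$\CM^\beta$ is the invariant part of $\pi_*\pi^*\CM^\beta$. The isomorphism
$\psi$ is equivariant because it is unique. It descends because the finite
direct image $\pi_*$ commutes with vanishing cycles and with specialization in
the parameters.

We have not computed the monodromy of the resulting local systems on $H$. That
it is given by Lusztig's symmetries is the main conjecture of~\cite{fs}, and it
is not proved here.

\begin{thebibliography}{FMTV}

\bibitem[BFS]{bfs} R.~Bezrukavnikov, M.~Finkelberg, V.~Schechtman,
\emph{Factorizable sheaves and quantum groups}, Lecture Notes in Math.
\textbf{1691}, Springer, 1998.

\bibitem[FLTZ]{fltz} B.~Fang, C.-C.~M.~Liu, D.~Treumann, E.~Zaslow,
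\emph{A categorification of Morelli's theorem}, Invent. Math. \textbf{186}
(2011), 79--114.

\bibitem[FMTV]{fmtv} G.~Felder, Y.~Markov, V.~Tarasov, A.~Varchenko,
\emph{Differential equations compatible with KZ equations}, Math. Phys. Anal.
Geom. \textbf{3} (2000), 139--177.

\bibitem[FKS]{fks} M.~Finkelberg, M.~Kapranov, V.~Schechtman,
\emph{Fourier--Sato transform on hyperplane arrangements}, arXiv:1712.07432.

\bibitem[FS]{fs} M.~Finkelberg, V.~Schechtman,
\emph{Microlocal approach to Lusztig's symmetries}, arXiv:1401.5885.

\bibitem[KaS]{ksch} M.~Kapranov, V.~Schechtman,
\emph{Shuffle algebras and perverse sheaves}, arXiv:1904.09325.

\bibitem[KS1]{ks} M.~Kashiwara, P.~Schapira, \emph{Sheaves on manifolds},
Grundlehren Math. Wiss. \textbf{292}, Springer, 1990.

\bibitem[KS2]{pl} M.~Kashiwara, P.~Schapira, \emph{Piecewise linear sheaves},
arXiv:1805.00349.

\bibitem[KV]{kv} S.~Khoroshkin, A.~Varchenko, \emph{Quiver $D$-modules and
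homology of local systems over an arrangement of hyperplanes}, Int. Math. Res.
Papers (2006).

\bibitem[L]{lu} G.~Lusztig, \emph{Introduction to quantum groups},
Birkh\"auser, 1993.

\bibitem[MS]{ms} L.~Maxim, J.~Sch\"urmann, \emph{Constructible sheaf complexes
in complex geometry and applications}, arXiv:2105.13069.

\bibitem[R]{re} M.~Reineke, \emph{The Harder--Narasimhan system in quantum
groups and cohomology of quiver moduli}, Invent. Math. \textbf{152} (2003),
349--368.

\bibitem[S]{sc} O.~Schn\"urer, \emph{Six operations on dg enhancements of
derived categories of sheaves}, Selecta Math. \textbf{24} (2018), 1805--1911.

\bibitem[T]{to} B.~To\"en, \emph{The homotopy theory of dg-categories and
derived Morita theory}, Invent. Math. \textbf{167} (2007), 615--667.

\bibitem[VW]{vw} K.~Vilonen, G.~Williamson, \emph{Characteristic cycles and
decomposition numbers}, Math. Res. Lett. \textbf{20} (2013), 359--366.

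\end{thebibliography}

\end{document}
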